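\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}

\title{Longer Lists Yield Better Matchings for Every Market Size,\\ but Not for Every Capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Centralized school admissions often limit the number of schools that a student may rank. Raising the limit gives a student more chances to find a seat, but it also helps everyone who chooses before her. Faenza and Vuorinen studied this trade-off for Serial Dictatorship with $n$ schools and uniformly random lists. They showed that, for two fixed list lengths and $n$ large enough, each of the first $n$ students is at least as likely to be matched under the longer one when schools have one seat. They conjectured the same for the first $qn$ students when schools have $q$ seats.

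In this paper, we prove the single-seat statement for every $n$ and every pair of list lengths. No larger range of students is possible. We then disprove the conjecture for every $q\geq2$, and correct it. In large markets, the first $(q-\sqrt q/d)n$ students weakly gain when lists of length $d$ are extended, and this margin is optimal up to a factor polylogarithmic in $d$. For fixed $q$ and consecutive long lists, we find the exact asymptotics of the position at which students start to lose.
\end{abstract}

\section{Introduction}

The mechanisms used to assign students to schools are usually analyzed under the assumption that every student ranks all her options. In practice the planner often caps the length of preference lists, and a student whose listed schools are all full is left without a seat. A planner who considers raising the cap would like to know whether this exposes any student to a larger risk of remaining unmatched.

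Faenza and Vuorinen~\cite{FV} posed this question for Serial Dictatorship with $n$ schools and independent, uniformly random lists. Their main theorem concerns schools with one seat. It states that, for fixed lengths $d\leq\ell$ and $n$ large enough, every student in position $i\leq n$ is matched with at least the same probability under $\ell$ as under $d$. The required market size is not explicit and depends on $d$ and $\ell$. Hence the theorem does not apply to any given market, or to lists that grow with the market. For schools with $q$ seats, they conjectured that the same conclusion holds for all $i\leq qn$.

In this paper, we remove the assumption on the market size and we settle the conjecture.

\subsection{Our Contributions}

As in~\cite{FV}, we say that a student \emph{prefers} the list length under which she is more likely to be matched.

\smallskip
\noindent{\bf 1.~Single-seat markets of every size.} We show that for all $d\leq\ell\leq n$, every student $i\leq n$ weakly prefers $\ell$ to $d$, and we determine the cases of equality (Theorem~\ref{thm:main}). For $n\geq2$, no student $i>n$ has this property. The proof rests on an exact formula for the effect of the list length in the finite market.

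\smallskip
\noindent{\bf 2.~The multi-seat conjecture is false.} There is an absolute constant $d_0$ such that, for every $q\geq2$ and all $\ell>d\geq d_0$, a positive fraction of the first $qn$ students of a large market strictly prefer $d$ to $\ell$ (Theorem~\ref{thm:false}). The conjectured statement therefore holds if and only if $q=1$.

\smallskip
\noindent{\bf 3.~The corrected statement.} In large markets, all students $i\leq(q-\sqrt q/d)n$ weakly prefer any $\ell>d$ to $d$ (Theorem~\ref{thm:repair}). The order $\sqrt q$ cannot be improved, and the dependence on $d$ is optimal up to logarithmic factors. For fixed $q\geq2$, $\ell=d+1$ and $d\to\infty$, we locate the cutoff between the students who gain and those who lose, including the leading constant (Theorem~\ref{thm:cutoff}).

\subsection{Organization of the Paper}

Section~\ref{sec:models} describes the discrete and continuous markets and states our results. Section~\ref{sec:proofs} contains the proofs. The single-seat theorem is proved in Section~\ref{sec:pf-one}, which does not use the continuous market and can be read first. Section~\ref{sec:conclusions} lists what remains open. Two lemmas on Poisson tails are proved in Appendix~\ref{app}.

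\subsection{Related Literature}

The closest work is~\cite{FV}, from which we take the model. We know of no later improvement of its main theorem and of no progress on its conjecture. The conjecture was supported in~\cite[Section~4]{FV} by computations for $q\leq20$ and $d\leq15$. Our counterexamples require sufficiently long lists, and we make no claim that they lie in that range.

The continuous market that we use is not new. Arnosti~\cite{Arnosti} derives large-market limits for a single lottery with general capacities and list lengths. The case we need appears in~\cite[Appendix~B]{FV} as a time change of an Erlang distribution function. The idea of treating $d$ as a real parameter and differentiating the continuous market implicitly is also from~\cite{FV}. For $q=1$, our Lemma~\ref{lem:derivative} reduces to their integral criterion.

Random markets with short lists have been studied with other aims, such as the size of the core~\cite{IM} and the advantage of the short side~\cite{KMQ}. For complete lists, Pritchard and Wilson~\cite{PW} give the distribution of the rank obtained at each position of Serial Dictatorship.

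\subsection{Notation}

We write $n$ for the number of schools, $q$ for the number of seats per school, $d$ and $\ell$ for list lengths, and $i$ for the position of a student. Logarithms are natural. The coefficient of $y^r$ in a power series $F$ is $[y^r]F$, which is zero for $r<0$.

\section{Models and Results}\label{sec:models}

\subsection{The Discrete Random Market}

\paragraph{Model description.} There are $n$ schools with $q$ seats each, and students $i=1,2,\dots$. Independently of the others, each student draws a uniformly random ordered list of $d\leq n$ distinct schools. Students are served in increasing order of $i$. Each takes a seat at the first school on her list that is not full, and remains unmatched if there is none. Let $M_i^{n,d,q}$ be the indicator that student $i$ is matched, and write $M_i^{n,d}=M_i^{n,d,1}$.

\paragraph{Main results.} Our first result concerns schools with one seat.

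\begin{theorem}\label{thm:main}
For all integers $1\leq d\leq\ell\leq n$ and every $i\leq n$, we have
\[
\Prob(M_i^{n,\ell}=1)\geq\Prob(M_i^{n,d}=1).
\]
The inequality is strict if and only if $d<\ell$ and $d<i$.
\end{theorem}

The range of $i$ is optimal for each $n\geq2$. A student $i>n$ is matched with probability $(1-1/n)^{i-1}>0$ when $d=1$, and with probability zero when $d=n$.

The conjecture in~\cite[Section~2.4]{FV} states that, for $d\leq\ell$ and $n$ large enough, $\Prob(M_i^{n,\ell,q}=1)\geq\Prob(M_i^{n,d,q}=1)$ for all $i\leq qn$. It fails at every capacity other than one.

\begin{theorem}\label{thm:false}
There is an absolute constant $d_0$ with the following property. Let $q\geq2$ and $\ell>d\geq d_0$ be integers. For every $n$ large enough, we have
\[
\Prob(M_i^{n,\ell,q}=1)<\Prob(M_i^{n,d,q}=1)\qquad\text{whenever}\quad
\Big(q-\frac{\sqrt q}{\ell\log^6\ell}\Big)n\leq i\leq qn.
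\]
\end{theorem}

The failure is confined to the end of the order.

\begin{theorem}\label{thm:repair}
Let $q,d,\ell\in\bbN$ with $d<\ell$. For every $n$ large enough, we have
\[
\Prob(M_i^{n,\ell,q}=1)\geq\Prob(M_i^{n,d,q}=1)\qquad\text{whenever}\quad i\leq\Big(q-\frac{\sqrt q}{d}\Big)n.
\]
\end{theorem}

For $\ell=d+1$, the margins in these two theorems differ by a factor $O(\log^6d)$, uniformly in $q$. For fixed $q$ we can close this gap. Define
\begin{equation}\label{eq:Delta}
I(a)=a+\int_a^\infty\frac{\log(y/a)}{e^y-1}\,dy,\qquad
\Delta_d=2I(\log2)\,\frac{q-1}{d\log^3d}.
\end{equation}

\begin{theorem}\label{thm:cutoff}
Fix $q\geq2$ and $\eps\in(0,1)$. For every $d$ large enough, and then for every $n$ large enough, all students $i\leq(q-(1+\eps)\Delta_d)n$ weakly prefer $d+1$ to $d$, and all students with $(q-(1-\eps)\Delta_d)n\leq i\leq qn$ strictly prefer $d$ to $d+1$.
\end{theorem}

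\paragraph{The dynamics of the discrete model.} Call a school \emph{open} if it is not full, and let $X_i$ be the number of open schools at the turn of student $i$. Given the past and $X_i=j$, she remains unmatched with probability
\begin{equation}\label{eq:f}
f_j=\frac{\binom{n-j}{d}}{\binom nd}=\prod_{r=1}^j\max\{1-\lambda_r,0\},\qquad\text{where}\quad\lambda_r=\frac d{n-r+1}.
\end{equation}
With the remaining probability $\mu_j=1-f_j$, she takes a seat at a uniformly random open school. We write $\delta_j=\mu_j-\mu_{j-1}$. For $q=1$, the sequence $X_i$ is a Markov chain that moves from $j$ to $j-1$ with probability $\mu_j$ and otherwise stays at $j$.

\subsection{The Continuous Market}

\paragraph{Description.} For $\tau>0$, let
\[
G(\tau)=1-e^{-\tau}\sum_{k=0}^{q-1}\frac{\tau^k}{k!},\qquad g(\tau)=G'(\tau)=\frac{e^{-\tau}\tau^{q-1}}{(q-1)!}.
\]
Thus $G(\tau)$ is the fraction of full schools when each school has received a Poisson number of applications with mean $\tau$. For real $d\geq1$ and $t\geq0$, define $\tau_d(t)$ and the \emph{match rate} $p_d(t)$ by
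\begin{equation}\label{eq:fluid}
t=\int_0^{\tau_d(t)}\frac{1-G(\tau)}{1-G(\tau)^d}\,d\tau,\qquad p_d(t)=1-G(\tau_d(t))^d.
\end{equation}
The integrand lies in $[1/d,1]$, so both functions are well defined and continuous.

\paragraph{Dynamics.} We will index the state of the market by $z=-\log G(\tau)$, which decreases from $\infty$ to $0$. A student who meets state $z$ is unmatched with probability $e^{-dz}$. Put
\[
w(z)=\frac{G(\tau)(1-G(\tau))}{g(\tau)},\qquad\eta(z)=\frac{zw'(z)}{w(z)},\qquad\theta(z)=\frac z{e^z-1}.
\]
Since $(1-G)\,d\tau=-w\,dz$, the function $w$ is the density of the seats that are taken in state $z$. In particular $\int_0^\infty w=q$. The function $\theta$ decreases from $1$ to $0$.

With long lists, the last students meet states of order $1/d$. We will see that their preference is decided by the monotonicity of the elasticity $\eta$ near $0$. For $q=1$ we have $\eta(z)=-z$, whereas for every $q\geq2$ the function $\eta$ is increasing near $0$. This is why the conjecture fails.

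\subsection{From Continuous to Discrete}

The following form of the large-market limit of~\cite{Arnosti,FV} connects the two markets.

\begin{lemma}\label{lem:limit}
For $q,d\in\bbN$, we have $\max_{i\leq qn}|\Prob(M_i^{n,d,q}=1)-p_d(i/n)|\to0$ as $n\to\infty$.
\end{lemma}

The limit does not compare list lengths near $t=0$, where all match rates tend to $1$. We treat those students directly.

\begin{lemma}\label{lem:early}
For $q,d,\ell\in\bbN$ with $d<\ell$, there is $t_0>0$ such that, for $n$ large enough, all students $i\leq t_0n$ weakly prefer $\ell$ to $d$.
\end{lemma}

Theorems~\ref{thm:false}--\ref{thm:cutoff} will follow from these lemmas and the next result.

\begin{theorem}\label{thm:cts}
Let $d\geq1$ be real and $0<t\leq q$.
\begin{enumerate}
\item[(a)] If $q-t\geq\sqrt q/d$, then $\partial_dp_d(t)>0$.
\item[(b)] There is an absolute constant $d_0\geq3$ such that $\partial_dp_d(t)<0$ whenever $q\geq2$, $d\geq d_0$ and $q-t\leq\sqrt q/(d\log^6d)$.
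\item[(c)] Fix $q\geq2$ and $\eps\in(0,1)$. For $d$ large enough, $\partial_dp_d(t)$ is positive if $q-t\geq(1+\eps)\Delta_d$, and negative if $q-t\leq(1-\eps)\Delta_d$.
\end{enumerate}
\end{theorem}

\subsection{Implications and Extensions}

\paragraph{All agents gain in single-seat markets.} It is shown in~\cite[Section~2.1]{FV} that, for every $n$ and every number of students, the probability that a given school is matched is nondecreasing in $d$. By Theorem~\ref{thm:main}, in every single-seat market with at most $n$ students, longer lists therefore weakly raise the match probability of every agent. Comparison with $d=1$ also gives $\Prob(M_i^{n,d}=1)\geq(1-1/n)^{i-1}>1/e$ for all $d\leq n$ and $i\leq n$.

\paragraph{Schools that start full.} We prove Theorem~\ref{thm:main} in the following more general form. It covers a planner who raises the cap after some students have already been served.

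\begin{proposition}\label{prop:start}
Let $q=1$, and suppose that only $s\leq n$ schools are open initially, while lists are still drawn from all $n$ schools. For every $i\leq s$, the match probability of student $i$ is nondecreasing in $d\in\{1,\dots,n\}$.
\end{proposition}

\section{Proofs of Main Results}\label{sec:proofs}

\subsection{Connections Between the Two Markets}

\begin{proof}[Proof of Lemma~\ref{lem:limit}]
We run the market in continuous time $\tau$. Give the schools independent Poisson clocks of rate one. Each of the first $q$ rings of a clock seats the next student at that school. In addition, while $j\geq1$ schools are open, the next student leaves unmatched at rate $jf_j/\mu_j$. By~\eqref{eq:f}, the sequence of outcomes has the law of the discrete market until all schools are full.

Fix $\bar\tau>\tau_d(q)$. By the Glivenko--Cantelli theorem, the fraction of full schools converges uniformly in probability to $G$, and $G(\bar\tau)<1$. The number of students served is a counting process with intensity $j/\mu_j\leq n$. Its martingale part has variance at most $n\bar\tau$ on $[0,\bar\tau]$. Also $f_j=(1-j/n)^d+O(d^2/n)$. By Doob's inequality, the number of students served by time $\tau$, divided by $n$, converges to $\int_0^\tau(1-G)/(1-G^d)$ uniformly in probability on $[0,\bar\tau]$. The integrand is at least $1/d$, so we may invert and obtain
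\[
\max_{i\leq qn}\big|1-X_i/n-G(\tau_d(i/n))\big|\to0\quad\text{in probability}.
\]
The lemma follows, because $\Prob(M_i^{n,d,q}=1)=\E\,\mu_{X_i}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:early}]
Let $m=i-1\leq n$ and $n\geq2\ell$, and condition on the list of student $i$. If $m<q\ell$, she is always matched under length $\ell$. So assume $m\geq q\ell$.

If she is unmatched under length $\ell$, the $q\ell$ seats of her schools are held by distinct earlier students, each of whom listed the corresponding school. By a union bound, this has probability at most $(m\ell/n)^{q\ell}$. Under length $d$, she is unmatched whenever each of her schools is the first choice of exactly $q$ earlier students. This has probability
\[
\frac{m!}{(m-qd)!\,(q!)^d}\,n^{-qd}\Big(1-\frac dn\Big)^{m-qd}\geq c\,\Big(\frac mn\Big)^{qd},
\]
where $c>0$ depends only on $q$ and $d$. Since $q\ell>qd$, the second bound exceeds the first when $m/n$ is small.
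\end{proof}

\subsection{Continuous Market}

We need two lemmas on $w$ and $\eta$, both proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:global}
For all $q\geq1$ and $z>0$, we have
\[
e^{-z}\leq w(z)\leq\sqrt q,\qquad-z\leq\eta(z)\leq\theta(z),\qquad zw(z)\geq\theta(z)\int_0^zw(x)\,dx.
\]
\end{lemma}

\begin{lemma}\label{lem:tail}
Write $L=\log(1/z)$. There are absolute constants $c>0$ and $z_0\in(0,1/e)$ such that, for all $q\geq2$ and $0<z\leq z_0$,
\[
w(z)\geq c\sqrt q/L,\qquad\eta(z)\geq0,\qquad z\eta'(z)\geq c/L^4.
\]
Moreover, for fixed $q\geq2$ and $z\to0$, we have $w(z)\to1$, $\eta(z)\to0$ and $z\eta'(z)\sim2(q-1)/L^3$.
\end{lemma}

Given $d$ and $t>0$, let $z=-\log G(\tau_d(t))$ and $a=dz$, so that $p_d(t)=1-e^{-a}$. The masses of vacant seats and of unmatched students at the turn of student $t$ are
\[
V=\int_0^zw(x)\,dx\qquad\text{and}\qquad U=\int_z^\infty\frac{w(x)}{e^{dx}-1}\,dx.
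\]
After the change of variables, \eqref{eq:fluid} reads $q-t=V-U$.

\begin{lemma}\label{lem:derivative}
The derivative $\partial_dp_d(t)$ has the same sign as
\begin{align}
D&=zw(z)-\int_z^\infty\frac{(1+\eta(x))w(x)}{e^{dx}-1}\,dx\label{eq:D1}\\
&=(1+\eta(z))(q-t)-\int_0^z(\eta(z)-\eta(x))w(x)\,dx-\int_z^\infty\frac{(\eta(x)-\eta(z))w(x)}{e^{dx}-1}\,dx.\label{eq:D2}
\end{align}
\end{lemma}

\begin{proof}
Let $T(d,a)$ be the value of $q-V+U$ at $z=a/d$. Then $a$ is determined by $T(d,a)=t$, and $\partial_aT<0$. Hence $\partial_dp_d(t)$ has the sign of $\partial_dT$. The Leibniz rule gives
\[
d\,\partial_dT=zw(z)+\frac{zw(z)}{e^{dz}-1}+\int_z^\infty xw(x)\,\frac{\partial}{\partial x}\Big(\frac1{e^{dx}-1}\Big)\,dx.
\]
Integration by parts, with $(xw)'=(1+\eta)w$, turns this into~\eqref{eq:D1}. Both steps are justified by the bounds of Lemma~\ref{lem:global}. Finally, \eqref{eq:D2} follows from $zw(z)=\int_0^z(1+\eta)w$ and $q-t=V-U$.
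\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cts}]
Since $t\leq q$, we have $U\leq V$. Together with $w\leq\sqrt q$, this gives
\begin{equation}\label{eq:U}
U\leq\frac{\sqrt q}d\min\{a,-\log(1-e^{-a})\}\leq\frac{\sqrt q}d\,\theta(a)\leq\frac{\sqrt q}d\,\theta(z).
\end{equation}
To check the middle inequality, put $u=e^a-1$. If $u\leq1$, then $a\leq\theta(a)$. If $u\geq1$, we need $u\log(1+1/u)\leq\log(1+u)$. The two sides agree at $u=1$, and the derivative of the left side is at most $\frac1u-\frac1{1+u}\leq\frac1{1+u}$.

\smallskip
(a) For $x>z$ we have $\eta(x)\leq\theta(x)<\theta(z)$. By~\eqref{eq:D1}, Lemma~\ref{lem:global} and~\eqref{eq:U},
\[
D>\theta(z)V-(1+\theta(z))U=\theta(z)(q-t)-U\geq\theta(z)\Big(q-t-\frac{\sqrt q}d\Big)\geq0.
\]

\smallskip
(b) All constants in this part are absolute. Let $q\geq2$ and $q-t\leq\sqrt q/d$. We first locate $z$. By~\eqref{eq:U}, we have $V\leq2\sqrt q/d$. By Lemma~\ref{lem:tail}, $\int_0^{z_0/2}w$ is at least a positive constant times $\sqrt q$. Hence $z\leq z_0/2$ for large $d$. On $(0,z_0]$ the function $w$ is nondecreasing, since $\eta\geq0$. Therefore
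\[
zw(z)\geq V\geq U\geq\int_z^{2z}\frac{w(x)}{e^{dx}-1}\,dx\geq\frac{zw(z)}{e^{2a}-1},
\]
which gives $a\geq\frac12\log2>\frac13$.

By Lemma~\ref{lem:tail}, $\eta$ is increasing on $(0,z_0]$. The first integral in~\eqref{eq:D2} is thus at least
\[
\Big(\eta\big(\tfrac1{3d}\big)-\eta\big(\tfrac1{6d}\big)\Big)\int_{1/(12d)}^{1/(6d)}w(x)\,dx
\geq\frac{c\log2}{\log^4(6d)}\cdot\frac{c\sqrt q}{12d\log(12d)}.
\]
In the second integral, the integrand is nonnegative for $x\leq z_0$. For $x>z_0$ it is at least $-\sqrt q\,(1+x)/(e^{dx}-1)$, by Lemma~\ref{lem:global}. So, for some $c'>0$,
\[
D\leq2(q-t)-\frac{c'\sqrt q}{d\log^5d}+O\big(\sqrt q\,e^{-dz_0}\big).
\]
This is negative when $q-t\leq\sqrt q/(d\log^6d)$ and $d$ exceeds an absolute constant.

\smallskip
(c) By (a), we may assume $q-t\leq\sqrt q/d$. Error terms below refer to $d\to\infty$ and are uniform over such $t$. As in (b), $z\leq z_0/2$ and $a\geq1/3$. Also $z/e\leq V\leq2\sqrt q/d$, so $a$ stays in a compact subset of $(0,\infty)$. Substituting $x=y/d$ in $V$ and $U$, and using $w(0^+)=1$, we get
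\begin{equation}\label{eq:a}
d\,(q-t)=a+\log(1-e^{-a})+o(1)=\log(e^a-1)+o(1).
\end{equation}
Integrating the asymptotic formula for $\eta'$ gives, uniformly for $y$ in compact subsets of $(0,\infty)$,
\[
\big(\eta(y/d)-\eta(a/d)\big)\log^3d=2(q-1)\log(y/a)+o(1).
\]
The same formula shows that the left side is $O(|\log(y/a)|)$ for all $0<y\leq\sqrt d$. The range $y>\sqrt d$ contributes $O(e^{-\sqrt d})$ to~\eqref{eq:D2}, by Lemma~\ref{lem:global}. Since $\int_0^a\log(a/y)\,dy=a$, dominated convergence yields
\[
D=(1+o(1))(q-t)-\frac{2(q-1)}{d\log^3d}\big(I(a)+o(1)\big).
\]
If $q-t\geq1/(d\log^2d)$, this is positive for large $d$. Otherwise $a=\log2+o(1)$ by~\eqref{eq:a}, and so $D=(1+o(1))(q-t)-(1+o(1))\Delta_d$.
\end{proof}

\subsection{Discrete Market: Schools with One Seat}\label{sec:pf-one}

Let $q=1$, $n\geq2$, $X_1=s$ and $i\leq s\leq n$. The product in~\eqref{eq:f} defines the Markov chain for every real $d\in[1,n]$. Let $P_i(d)=\E\,\mu_{X_i}$ be the resulting match probability. It is continuous in $d$, and a polynomial between consecutive integers. It therefore suffices to show that $P_i'(d)\geq0$ when $d\in(1,n)$ is not an integer. We fix such a $d$.

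Let $k_0$ be the largest $k$ with $\lambda_k<1$. Then $1\leq k_0<n$, and $f_k>0$ exactly when $k\leq k_0$. For $1\leq k\leq n$, define
\[
\phi_k=d\,\partial_d\mu_k,\qquad\kappa_k=\frac{\phi_k}{k-\mu_k},\qquad\zeta_k=\frac{kf_k}{\mu_k}.
\]
These three numbers are positive for $k\leq k_0$ and zero for $k>k_0$. For $2\leq j\leq k\leq n$, put $\gamma_k=\zeta_{k-1}-\zeta_k$ and
\begin{equation}\label{eq:C}
C_{jk}=\kappa_j\big(f_k+(f_j-f_k)\gamma_k\big)+\kappa_{j-1}\mu_{j-1}\gamma_k-\frac{\delta_j\phi_k}{\mu_k}.
\end{equation}

We first express $P_i'(d)$ as a nonnegative combination of the $C_{jk}$ and of visibly nonnegative terms. We then show that $C_{jk}\geq0$.

If $X_i=j$, then exactly $r_j=j-1-(s-i)$ earlier students are unmatched. For $1\leq j\leq k\leq s$, let
\[
\Pi_j(y)=\frac{\mu_{j+1}\cdots\mu_s}{(1-f_jy)\cdots(1-f_sy)},\qquad
\pi_j=[y^{r_j}]\,\Pi_j(y),\qquad
\sigma_{jk}=[y^{r_j}]\,\frac{y\,\Pi_j(y)}{1-f_ky}.
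\]
Clearly $\sigma_{jk}\geq0$, and $\sigma_{1k}=0$ because $r_1\leq0$. The numbers of students who go unmatched in the different states are independent and geometric. Hence
\begin{equation}\label{eq:law}
\Prob(X_i=j)=\pi_j,\qquad\Prob(X_i<j)=[y^{r_j}]\,\frac y{1-y}\prod_{k=j}^s\frac{\mu_k}{1-f_ky}.
\end{equation}
The second formula holds because $X_i<j$ exactly when fewer than $r_j$ students go unmatched in the states $j,\dots,s$.

\begin{lemma}\label{lem:identity}
We have
\[
d\,P_i'(d)=(s-i+\zeta_s)\sum_{j=1}^s\kappa_j\mu_j\pi_j+\sum_{2\leq j\leq k\leq s}\mu_j\sigma_{jk}C_{jk}.
\]
\end{lemma}

\begin{proof}
With $f_k=1-\mu_k$, the derivative of $\log\frac{\mu_k}{1-f_ky}$ with respect to $\mu_k$ is $\frac{1-y}{\mu_k(1-f_ky)}$. By~\eqref{eq:law}, the derivative of $\Prob(X_i<j)$ with respect to $\mu_k$ is therefore $\mu_j\sigma_{jk}/\mu_k$ for $k\geq j$. Differentiating $P_i=\sum_{j=1}^s\delta_j\Prob(X_i\geq j)$ gives
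\begin{equation}\label{eq:twoeffects}
d\,P_i'(d)=\sum_{j=1}^s\phi_j\pi_j-\sum_{2\leq j\leq k\leq s}\mu_j\sigma_{jk}\frac{\delta_j\phi_k}{\mu_k}.
\end{equation}
The first sum is the gain of student $i$ from her own list. The second is her loss from the lists of the others. To compare them, we use two identities:
\begin{equation}\label{eq:two}
r_j\pi_j=\sum_{k=j}^sf_k\sigma_{jk},\qquad\quad
\pi_j=(f_j-f_k)\sigma_{jk}+\mu_{j+1}\sigma_{j+1,k}\quad(j<k).
\end{equation}
The first is obtained by extracting $[y^{r_j}]$ from $y\Pi_j'(y)$. For the second, note that $\mu_{j+1}\Pi_{j+1}=(1-f_jy)\Pi_j$ and $r_{j+1}=r_j+1$. Its right side thus equals
\[
[y^{r_j}]\,\frac{(f_j-f_k)y+1-f_jy}{1-f_ky}\,\Pi_j(y)=\pi_j.
\]

Now $(j-\mu_j)/\mu_j=j-1+\zeta_j=(s-i+\zeta_s)+r_j+\sum_{k=j+1}^s\gamma_k$. Multiplying by $\kappa_j\mu_j\pi_j$ and applying~\eqref{eq:two}, we get
\[
\phi_j\pi_j=\kappa_j\mu_j\Big((s-i+\zeta_s)\pi_j+\sum_{k=j}^sf_k\sigma_{jk}+\sum_{k=j+1}^s\gamma_k\big((f_j-f_k)\sigma_{jk}+\mu_{j+1}\sigma_{j+1,k}\big)\Big).
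\]
Substitute this into~\eqref{eq:twoeffects}. The terms with $\sigma_{1k}$ vanish, and for $j\geq2$ the coefficient of $\mu_j\sigma_{jk}$ is $C_{jk}$.
\end{proof}

\begin{lemma}\label{lem:positive}
For all $2\leq j\leq k\leq n$, we have $C_{jk}\geq0$. Moreover, $C_{22}>0$.
\end{lemma}

\begin{proof}
If $k>k_0$, then $f_k=\phi_k=0$ and $\gamma_k=\zeta_{k-1}\geq0$, so $C_{jk}\geq0$. If $k_0=1$, then $C_{22}=\kappa_1\mu_1\zeta_1>0$. From now on, all indices are at most $k_0$. Put
\[
x_k=n-d-k+1>0,\qquad m_k=\frac{\mu_k}k,\qquad\omega_k=\frac{\delta_k}{m_k},\qquad B_k=\frac1k\sum_{r=1}^k\frac{x_k}{x_r}.
\]
From~\eqref{eq:f} we obtain
\begin{equation}\label{eq:basic}
\delta_k=\lambda_kf_{k-1}=\frac{d\,f_k}{x_k},\qquad\phi_k=f_k\sum_{r=1}^k\frac d{x_r}=k\delta_kB_k,\qquad\kappa_k=\frac{\delta_kB_k}{1-m_k}.
\end{equation}
Also $\delta_k/\delta_{k-1}=x_{k-1}/(n-k+1)\leq1$. So the sequence $f_k$ is convex, and $m_k$, which is the average of $\delta_1,\dots,\delta_k$, is nonincreasing.

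\smallskip
\emph{Step 1: the numbers $\gamma_k$.} Let $k\geq2$. Since $f_r$ is convex and $\lambda_r$ is increasing,
\[
\delta_k\leq m_k=\frac1k\sum_{r=1}^k\lambda_rf_{r-1}\leq\lambda_k\,\frac{f_0+f_{k-1}}2=\frac{\lambda_k+\delta_k}2.
\]
Hence there is $\rho_k\in[\frac12,1]$ with
\begin{equation}\label{eq:rho}
m_k=(1-\rho_k)\lambda_k+\rho_k\delta_k=\lambda_k(1-\rho_k\mu_{k-1}).
\end{equation}
Using $\mu_{k-1}=\mu_k-\delta_k$ and $\omega_k\mu_k=k\delta_k$, we compute
\[
\mu_{k-1}\gamma_k=(k-1)f_{k-1}-kf_k+\omega_kf_k=\omega_k-f_{k-1}.
\]
Now $f_{k-1}=f_k+\omega_km_k$, and also $f_{k-1}=\omega_km_k/\lambda_k=\omega_k(1-\rho_k\mu_{k-1})$. Therefore
\begin{equation}\label{eq:gamma}
f_k+\mu_{k-1}\gamma_k=\omega_k(1-m_k),\qquad\gamma_k=\rho_k\omega_k.
\end{equation}

\smallskip
\emph{Step 2: the numbers $B_k$.} For $k\geq2$ we have $kB_k=1+(k-1)(1-1/x_{k-1})B_{k-1}$. The inequality between the harmonic and arithmetic means gives $1/B_{k-1}\leq1+(k-2)/(2x_{k-1})$. Thus
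\begin{equation}\label{eq:B1}
\frac{B_k}{B_{k-1}}\leq1-\frac1{2x_{k-1}}=\frac12\Big(1+\frac{x_k}{x_{k-1}}\Big).
\end{equation}
For $\alpha,\beta\in[0,1]$ we have $\frac{1+\alpha}2\cdot\frac{1+\beta}2\leq\frac{1+\alpha\beta}2$. So, for $j\leq k$,
\begin{equation}\label{eq:B2}
\frac{B_k}{B_j}\leq\frac12\Big(1+\frac{x_k}{x_j}\Big)=1-\frac{k-j}{2x_j}.
\end{equation}

\smallskip
\emph{Step 3: a formula for $C_{jk}$.} We have $f_j-f_k=\mu_{k-1}-\mu_{j-1}-(\delta_j-\delta_k)$. Inserting this, \eqref{eq:basic} and~\eqref{eq:gamma} into~\eqref{eq:C} gives
\[
\frac{C_{jk}}{\kappa_j\omega_k}=1-m_k-\rho_k(\delta_j-\delta_k)+\rho_k\mu_{j-1}\Big(\frac{\kappa_{j-1}}{\kappa_j}-1\Big)-(1-m_j)\frac{B_k}{B_j}.
\]
By~\eqref{eq:rho}, we have $m_k-\rho_k\delta_k=(1-\rho_k)\lambda_k$ and $m_j-\rho_k\delta_j=(1-\rho_k)\lambda_j+(\rho_k-\rho_j)\lambda_j\mu_{j-1}$. Hence
\begin{equation}\label{eq:Cfinal}
\begin{split}
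\frac{C_{jk}}{\kappa_j\omega_k}={}&(1-m_j)\Big(1-\frac{B_k}{B_j}\Big)-(1-\rho_k)(\lambda_k-\lambda_j)\\
&+\mu_{j-1}\Big((\rho_k-\rho_j)\lambda_j+\rho_k\Big(\frac{\kappa_{j-1}}{\kappa_j}-1\Big)\Big).
\end{split}
\end{equation}

\smallskip
\emph{Step 4: the sign.} Let $u=n-j+1$, so that $\lambda_j=d/u$. Since $1-m_j\geq1-\lambda_j=x_j/u$, the first term of~\eqref{eq:Cfinal} is at least $(k-j)/(2u)$, by~\eqref{eq:B2}. For the second term, $\lambda_k-\lambda_j=\lambda_k(k-j)/u$ and $(1-\rho_k)\lambda_k\leq m_k\leq1/k$. For the third, \eqref{eq:basic}, \eqref{eq:B1} and $m_{j-1}\geq m_j$ give
\[
\frac{\kappa_{j-1}}{\kappa_j}\geq\frac{\delta_{j-1}}{\delta_j}\cdot\frac{B_{j-1}}{B_j}\geq\frac u{x_{j-1}-\frac12}=\frac u{u-d+\frac12}\geq1+\frac{d-\frac12}u.
\]
Altogether,
\[
\frac{u\,C_{jk}}{\kappa_j\omega_k}\geq(k-j)\Big(\frac12-\frac1k\Big)+\mu_{j-1}\Big(\rho_k\Big(2d-\frac12\Big)-\rho_jd\Big).
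\]
There are three cases.
\begin{itemize}
\item If $k=j$, the right side equals $\mu_{j-1}\rho_j(d-\frac12)>0$.
\item If $k>j$ and $k\geq4$, the first summand is at least $\frac14$. The second is at least $-\frac14$, because $\rho_k\geq\frac12$ and $\rho_j\leq1$.
\item If $(j,k)=(2,3)$, the first summand is $\frac16$. From~\eqref{eq:rho} and $m_2=\frac12(\lambda_1+\lambda_2-\lambda_1\lambda_2)$ we get $\rho_2=\frac12(1+1/d)$. So the second summand is at least $\mu_1(2d-3)/4$. This is nonnegative if $d\geq\frac32$. Otherwise $\mu_1=d/n\leq\frac12$, and it is at least $-\frac18$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:start} and Theorem~\ref{thm:main}]
The case $n=1$ is trivial. For $n\geq2$, Lemmas~\ref{lem:identity} and~\ref{lem:positive} show that $P_i$ is nondecreasing on $[1,n]$. This proves the proposition and, with $s=n$, the inequality in the theorem.

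Now let $s=n$ and let $d<\ell$ be integers. If $i\leq d$, both probabilities equal one. If $i>d$, apply Lemma~\ref{lem:identity} at any length in $(d,d+1)$, where $k_0=n-d$. For $i<n$, the term $j=n-i+1\leq k_0$ of the first sum makes a positive contribution. For $i=n$, we have $r_2=1$, so $\sigma_{22}>0$ and the term $j=k=2$ of the second sum is positive. Hence $P_i(\ell)\geq P_i(d+1)>P_i(d)$.
\end{proof}

\subsection{Discrete Market: Schools with Multiple Seats}

\begin{proof}[Proof of Theorem~\ref{thm:false}]
Let $t\in[q-\sqrt q/(\ell\log^6\ell),q]$. Theorem~\ref{thm:cts}(b) applies at every real length in $[d,\ell]$, so $p_d(t)>p_\ell(t)$. By continuity, the difference is bounded below by a positive constant on this interval. Lemma~\ref{lem:limit} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:repair}]
Lemma~\ref{lem:early} covers $i\leq t_0n$. For $t\in[t_0,q-\sqrt q/d]$, Theorem~\ref{thm:cts}(a) applies at every real length in $[d,\ell]$, so $p_\ell(t)>p_d(t)$. We conclude by continuity and Lemma~\ref{lem:limit}.
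\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cutoff}]
By~\eqref{eq:Delta}, $\Delta_{d'}/\Delta_d\to1$ uniformly for $d'\in[d,d+1]$. Apply Theorem~\ref{thm:cts}(c) with $\eps/2$. For large $d$, we get $p_{d+1}(t)>p_d(t)$ when $0<t\leq q-(1+\eps)\Delta_d$, and $p_{d+1}(t)<p_d(t)$ when $q-(1-\eps)\Delta_d\leq t\leq q$. Lemmas~\ref{lem:limit} and~\ref{lem:early} transfer both statements as in the two preceding proofs.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

When schools have one seat and demand does not exceed supply, longer lists weakly benefit every student, whatever the size of the market. With two or more seats per school, this fails in large balanced markets. It is restored by a surplus of $\sqrt q/d$ seats per school.

Our multi-seat results are asymptotic in $n$, as is the conjecture that they settle. We do not know whether Theorem~\ref{thm:repair} holds for every $n$. We have also not computed $d_0$, or the shortest list length at which the conjecture fails for a given $q$.

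\appendix
\section{Missing Proofs}\label{app}

Let $R=(1-G)/g$ and $N=-R'$. We regard $G$, $g$, $R$ and $N$ as functions of $\tau$, and $w$, $\eta$ and $\theta$ as functions of $z=-\log G(\tau)$. Put $b_k=(q-1)(q-2)\cdots(q-k)\,\tau^{-k}$, so that $b_0=1$ and $b_k=0$ for $k\geq q$. Then
\begin{equation}\label{eq:series}
R=\sum_{k\geq0}b_k,\qquad\tau N=\sum_{k\geq0}kb_k,\qquad\tau^2R''=\sum_{k\geq0}k(k+1)b_k.
\end{equation}
Differentiating $R=(1-G)/g$ also gives
\begin{equation}\label{eq:N}
N=1+R\,\frac{g'}g=1-R\,\frac{\tau-q+1}\tau.
\end{equation}
We have $w=GR$, $\theta=zG/(1-G)$, and $z\,\frac{d\tau}{dz}=-zG/g=-\theta R$. Therefore
\begin{equation}\label{eq:eta}
\eta=-z+\theta N,\qquad z\eta'=-z+z\theta'N+\theta^2RR''.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:global}]
Since $R\geq1$, we have $w\geq G=e^{-z}$. For the upper bound, let $W(\tau)=G(1-G)/g$. It tends to $0$ as $\tau\to0$ and to $1$ as $\tau\to\infty$, so it suffices to bound $W$ at an interior maximum. We have $W'=1-2G+W(1-(q-1)/\tau)$. At such a maximum, $W'=0$ and $W''=-2g+W(q-1)/\tau^2\leq0$. Multiplying the last inequality by $(q-1)W$ gives $(W(q-1)/\tau)^2\leq2(q-1)G(1-G)$. By the Cauchy--Schwarz inequality,
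\[
W=2G-1+\frac{W(q-1)}\tau\leq(2G-1)+\sqrt{\frac{q-1}2}\sqrt{4G(1-G)}\leq\sqrt{\frac{q+1}2}\leq\sqrt q.
\]

By~\eqref{eq:series}, $N\geq0$, so $\eta\geq-z$. Since $g'/g$ is nonincreasing, $g(\tau)\geq\int_0^\tau g'\geq G(\tau)g'(\tau)/g(\tau)$. Thus~\eqref{eq:N} gives $N\leq1+Rg/G=e^z$, and $\eta\leq-z+\theta e^z=\theta$.

Finally, $R$ is nonincreasing, so $\int_0^zw=\int_\tau^\infty Rg\leq R(1-G)=zw/\theta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tail}]
For each $q\geq2$ we have $G(q-1)<1$, and $G(q-1)\to\frac12$ as $q\to\infty$ by the central limit theorem. We can therefore choose $z_0<1/e$, independent of $q$, such that $z\leq z_0$ implies $\tau\geq q-1$. For such $z$, write $\tau=q-1+y\sqrt{q-1}$ with $y\geq0$.

Let $\beta=1/(2\sqrt{q-1})\leq\frac12$. The Chernoff bound for the Erlang distribution and the inequality $-\log(1-\beta)\leq\beta+\beta^2$ give
\[
z/e\leq1-G\leq(1-\beta)^{-q}e^{-\beta\tau}\leq e^{\beta+q\beta^2-y/2}\leq e^{1-y/2}.
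\]
Hence $y\leq2L+4\leq6L$.

Since $\tau\geq q-1$, the sequence $b_k$ is nonincreasing, and $b_{k+l}\leq b_kb_l\leq b_{\max\{k,l\}}$. Summing over $k$ and $l$, we get
\begin{equation}\label{eq:R2}
\tau N+R\leq R^2\leq2\tau N+R.
\end{equation}
By~\eqref{eq:N} and the left inequality, $q-1\leq\tau=\tau N+Ry\sqrt{q-1}\leq R^2+Ry\sqrt{q-1}$. This forces $R\geq\sqrt{q-1}/(1+y)\geq\sqrt{q-1}/(7L)$. As $w=GR\geq R/e$, the bound on $w$ follows.

Next, $R-1\geq b_1$ and $b_1=(q-1)/\tau\leq1$, so $R\leq2(R-1)/b_1$. With the right inequality in~\eqref{eq:R2}, this gives $R^2\leq4\tau^2N/(q-1)$. By~\eqref{eq:N}, we have $N\leq1$ and
\[
1=N+\frac{Ry\sqrt{q-1}}\tau\leq(1+2y)\sqrt N.
\]
Thus $N\geq(13L)^{-2}$. The Cauchy--Schwarz inequality in~\eqref{eq:series} gives $RR''\geq N^2$. So~\eqref{eq:eta} yields
\[
\eta\geq-z+\frac\theta{(13L)^2},\qquad z\eta'\geq-(1+|\theta'|)z+\frac{\theta^2}{(13L)^4}.
\]
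The right sides do not depend on $q$. As $z\to0$, we have $\theta\to1$, $\theta'\to-\frac12$ and $zL^4\to0$. After decreasing $z_0$, we obtain the bounds on $\eta$ and $\eta'$.

Finally, fix $q\geq2$ and let $z\to0$. Then $\tau\to\infty$ and $z\sim1-G\sim g$, so $L\sim\tau$. By~\eqref{eq:series}, $R\to1$, $N\to0$ and $R''\sim2(q-1)/\tau^3$. The three limits now follow from $w=GR$ and~\eqref{eq:eta}.
\end{proof}

\end{document}
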